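\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Defs}[Theo]{Definitions}
\theoremstyle{remark}
\newtheorem{Rema}[Theo]{Remark}

\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\OO{{\mathcal O}}

\title{A parity proof that the centers of the double heptagon are not connection points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Boulanger's theorem that the central points of the double heptagon are not connection points. It combines the Veech dichotomy with two observations: the surface has an odd number of edge midpoints, and the vertices numbered $0,1,3$ of a regular heptagon span a scalene triangle. As a complement, we exhibit on the double $n$-gon, for every odd $n\geq 7$, a separatrix through a central point which does not extend to a saddle connection.
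\end{abstract}

\section{Introduction and statement of the results}

Gluing the sides of Euclidean polygons in pairs by translations produces a translation surface. A basic example, which comes from billiards in a right triangle, is the double $n$-gon: for $n$ odd, each side of a regular $n$-gon is glued to the parallel side of a second copy turned upside down. The vertices merge into one singularity. A nonsingular point is a \emph{connection point} if each straight line that reaches it from the singularity eventually returns to the singularity. P.~Hubert and T.~Schmidt \cite{HS04} used such points to construct infinitely generated Veech groups. They are plentiful on the double pentagon, whose trace field is quadratic, by the work of C.~McMullen \cite{Mc03}. Hubert and Schmidt asked whether the centers of the two heptagons of the double heptagon are connection points, and J.~Boulanger gave the answer.

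\begin{Theo}[\cite{Bou20}]\label{hepta}
Neither central point of the double heptagon is a connection point.
\end{Theo}

We know of two earlier proofs, and both start by passing to a staircase model of the surface. In \cite{Bou20}, a gcd algorithm is run over a cubic field until it cycles. This produces a hyperbolic element of the Veech group fixing the direction of a separatrix through a center. In \cite{Bou25}, Boulanger identifies the Veech group with a Hecke group and uses the reduction of this group modulo two, a method that goes back to W.~Borho and G.~Rosenberger \cite{Bor73,BR73} (see also \cite{HMTY,AS09}). He concludes by a density argument for orbits of the affine group or, for prime $n$, by studying an explicit direction. Together the two papers cover all odd $n\geq7$.

The proof given here occupies Sections \ref{periodic} and \ref{connection}, and takes place in the regular polygons themselves. The idea of working modulo two is taken from the papers above, and Proposition \ref{mod2} is a form of their obstruction. The simplification is that we obtain it by counting edge midpoints, and in a form that can be tested by looking at a triangle. No staircase, algorithm, matrix or computation of the Veech group enters the argument. The only result on translation surfaces that we quote is the classical Theorem \ref{veech}, whose short proof is recalled in Remark \ref{descent}.

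Two further credits are due. The pairing of Weierstrass points along closed geodesics, used in Lemma \ref{midpoint}, is a standard tool on hyperelliptic surfaces (see for instance \cite{GP21}). The relation between periodic trajectories in regular polygons and their slopes modulo two has been studied in depth by McMullen \cite{Mc26}.

Section \ref{further} is not needed for Theorem \ref{hepta}. There we treat polygons with more sides.

\begin{Theo}\label{all}
For every odd $n\geq7$, each central point of the double $n$-gon lies on an explicit separatrix which does not extend to a saddle connection.
\end{Theo}

Such separatrices were given for $n=7,9$ in \cite{Bou20} and for prime $n$ in \cite{Bou25}, which also reports a computer check for $17\leq n\leq199$. Parity says nothing for $n=9$. In that case we only verify by hand the hyperbolic direction found in \cite{Bou20}.

\section{Background}

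Let $n\geq 7$ be odd, and set
\[
\omega=e^{i\pi/n},\qquad \lambda=\omega+\omega^{-1},\qquad \OO=\ZZ[\omega].
\]
For $z,z'\in\OO$ we write $z\equiv z'$ when $z-z'\in2\OO$. Complex conjugation respects these congruences. Since $\omega^n=-1\equiv1$, exponents of $\omega$ in a congruence only matter modulo $n$. The number $\lambda=\omega^{-1}(1+\omega^2)$ is a unit of $\OO$, because
\[
(1+\omega^2)(1+\omega^4+\omega^8+\dots+\omega^{2n-2})=1+\omega^2+\omega^4+\dots+\omega^{2n}=1 .
\]

Let $P\subset\CC$ be the regular $n$-gon whose vertices are the odd powers of $\omega$. The vertices of $-P$ are the even powers. The \emph{double $n$-gon} $X_n$ is the disjoint union of $P$ and $-P$, with each side $[a,b]$ of $P$ glued to the side $[-b,-a]$ of $-P$ by the translation $z\mapsto z-a-b$. It has $n$ edges, and its only singularity is the common image of the vertices. The \emph{central points} are the centers of $P$ and $-P$.

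The map $z\mapsto -z$ between $P$ and $-P$ defines an isometric involution $\iota$ of $X_n$. It exchanges the two polygons and reverses each edge. Thus it swaps the central points, and its nonsingular fixed points are exactly the $n$ midpoints of the edges.

\begin{Defs}
(i) A \emph{leaf} is a maximal straight line in the complement of the singularity. Distinct leaves with the same direction are disjoint.

(ii) A \emph{separatrix} is a straight path issuing from the singularity. A \emph{saddle connection} is a leaf with both ends at the singularity.

(iii) A direction is \emph{periodic} if each of its leaves is a closed curve or a saddle connection.
\end{Defs}

We need the following part of the Veech dichotomy.

\begin{Theo}[\cite{Ve89}]\label{veech}
On $X_n$, the direction of any saddle connection is periodic.
\end{Theo}

\section{Periodic directions for the double $n$-gon}\label{periodic}

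\begin{Lem}\label{midpoint}
In each periodic direction, some saddle connection passes through the midpoint of an edge.
\end{Lem}

\begin{proof}
Near a midpoint $\iota$ is a half-turn, so it maps the leaf through that midpoint to itself and reverses it. If this leaf is closed, $\iota$ acts on it as a reflection of a circle, and so the leaf contains exactly two midpoints. The midpoints lying on closed leaves therefore come in pairs. As $n$ is odd, some midpoint lies on a saddle connection.
\end{proof}

\begin{Prop}\label{mod2}
If $v\in\OO$ is parallel to a saddle connection of $X_n$, then $v\equiv\omega^j\,\overline v$ for some integer $j$.
\end{Prop}

\begin{proof}
By Theorem \ref{veech} and Lemma \ref{midpoint}, some segment parallel to $v$ joins the singularity to a midpoint. Unfold it in the plane. The polygons along it are translates of $\pm P$ by elements of $\OO$, since the gluing translations belong to $\OO$. So the segment goes from a point of $\OO$ to a point of $\OO+\frac12(\omega^{k-1}+\omega^{k+1})$, for some $k$. Twice its vector is an element $w\in\OO$ with $w\equiv\lambda\omega^k$.

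Since $v$ and $w$ are parallel, $v\overline w=\overline vw$. Hence $\lambda\omega^{-k}v\equiv\lambda\omega^k\overline v$, and we divide by the unit $\lambda\omega^{-k}$.
\end{proof}

\section{Connection points}\label{connection}

Our separatrix joins the center of one polygon to a vertex of the adjacent one (Figure \ref{fig}). For $n=7$ it appears to be, up to symmetry, the second example of \cite[Remark 4.2]{Bou20}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.6]
\foreach \k in {0,...,6}{
  \draw ({(2*\k+1)*180/7}:1)--({(2*\k+3)*180/7}:1);
  \draw[shift={(1.1235,1.4088)}] ({2*\k*180/7}:1)--({(2*\k+2)*180/7}:1);
}
\draw[very thick] (0,0)--(2.1235,1.4088);
\fill (0,0) circle (0.03) node[left] {$0$};
\fill (2.1235,1.4088) circle (0.03) node[right] {$v=1+\omega+\omega^3$};
\fill (0.9010,0.4339) circle (0.03) node[below right] {$\omega$};
\fill (0.2225,0.9749) circle (0.03) node[above left] {$\omega^3$};
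\node at (0,-0.5) {$P$};
\node at (1.1,1.8) {$Q$};
\end{tikzpicture}
\caption{The segment of Lemma \ref{segment} for $n=7$.}\label{fig}
\end{figure}

\begin{Lem}\label{segment}
A separatrix parallel to $v=1+\omega+\omega^3$ passes through the center of $P$.
\end{Lem}

\begin{proof}
The polygon glued to $P$ along $[\omega,\omega^3]$ unfolds to $Q=\omega+\omega^3-P$, and $v$ is one of its vertices. As $1+\omega^3$ has argument $\frac{3\pi}{2n}$, we have $\frac\pi n<\arg v<\frac{3\pi}{2n}$. So $[0,v]$ crosses the common side $[\omega,\omega^3]$ at an interior point. By convexity of $P$ and $Q$, it stays in $P\cup Q$ and meets no vertex other than $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hepta}]
Suppose that this separatrix extends to a saddle connection. By Proposition \ref{mod2}, there is an integer $j$ such that
\begin{equation}\label{six}
1+\omega+\omega^3+\omega^{j}+\omega^{j-1}+\omega^{j-3}\equiv0 .
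\end{equation}
For $n=7$, the minimal polynomial of $\omega$ is $1-x+x^2-\dots+x^6$. So the only nonempty subset of $\{1,\omega,\dots,\omega^6\}$ whose sum is $\equiv0$ is the whole set. As \eqref{six} has only six terms, they must cancel in pairs, which means that
\[
\{0,1,3\}=\{j,\,j-1,\,j-3\}\quad\text{in }\ZZ/7\ZZ .
\]
Number the vertices of a regular heptagon cyclically by $\ZZ/7\ZZ$. We have found a reflection, $k\mapsto j-k$, preserving the triangle with vertices $0,1,3$. But this triangle is scalene, as its sides span one, two and three steps.

This contradiction shows that the center of $P$ is not a connection point. Applying $\iota$, neither is the center of $-P$.
\end{proof}

\begin{Rema}
The same proof applies to every prime $n\geq7$. It fails for the pentagon, as it must, because any three vertices of a regular pentagon span an isosceles triangle.
\end{Rema}

\section{Further directions}\label{further}

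We now prove Theorem \ref{all}. Thanks to $\iota$, it suffices to consider the center of $P$. The separatrix of Lemma \ref{segment} works for all but two values of $n$.

\begin{Prop}\label{composite}
If $n\neq9,15$, the separatrix of Lemma \ref{segment} does not extend to a saddle connection.
\end{Prop}

\begin{proof}
Otherwise \eqref{six} holds, and we may replace $\omega$ in it by the primitive $n$th root of unity $\eta=-\omega$. Note that $\eta^a\equiv1$ forces $n\mid a$: if not, $0=\sum_{k=0}^{n-1}\eta^{ak}\equiv n\equiv1$.

Since $n\nmid15$, it has a prime factor $p$ such that $p^2\mid n$ or $p\geq7$. The group $\OO$, of rank $\varphi(n)$, is the sum of the $p$ subgroups $\eta^a\ZZ[\eta^p]$, $a\in\ZZ/p\ZZ$, each of rank $\varphi(n/p)$. If $p^2\mid n$, comparing ranks shows that the sum is direct. If $p^2\nmid n$, the relation $\sum_{k=0}^{p-1}\eta^{kn/p}=0$ allows us to omit any one summand, and the others are in direct sum for the same reason. As $p\geq7$ in this case, we can omit a class containing none of the six exponents. In both cases we conclude that \emph{the terms of \eqref{six} with exponents in a given class modulo $p$ have sum $\equiv0$}. So no class contains just one of the six exponents, and if a class contains just two, they are equal modulo $n$.

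If $p\geq5$, the exponents $0,1,3$ lie in distinct classes, and so do $j,j-1,j-3$. The two triples then coincide modulo $n$. This is impossible, since the triangle $0,1,3$ in the regular $n$-gon is scalene.

Let $p=3$. The exponent $1$ is not alone in its class, so $3\nmid j$. The exponents $0$ and $3$ differ modulo $n$, so their class contains a third exponent, which can only be $j-1$. Thus $1+\eta^3\equiv\eta^{j-1}$. Multiplying by the conjugate congruence gives $1+\eta^3+\eta^6\equiv0$. Hence $\eta^9\equiv1$ and $n=9$, which was excluded.
\end{proof}

\begin{Rema}
The separatrix of \cite[Theorem 1.5]{Bou25} has direction $1+2\omega^2+\omega^{-1}+\omega^{-3}\equiv\overline v$. So the proposition holds for it too, which extends the computer check made there to all odd $n\geq17$.
\end{Rema}

\paragraph{The case $n=15$.}
Set $c_1=\omega^{-1}+\omega$, $c_2=c_1+1+\omega^2$ and $c_3=c_2+\omega^{-3}+\omega^{-1}$. The polygons $P$, $c_1-P$, $c_2+P$, $c_3-P$ are glued from left to right along the sides
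\[
[\omega^{-1},\omega],\qquad c_1+[1,\omega^2],\qquad c_2+[\omega^{-3},\omega^{-1}].
\]
Each of these sides crosses the whole strip $0<\operatorname{Im}z<0.19$. The vertex $u=c_3+\omega^2\approx6.57+0.018\,i$ of the last polygon lies in the strip, to their right. Hence $[u,0]$ unfolds a separatrix through the center of $P$. We have
\[
u\equiv\omega^{-3}(1+\omega^3+\omega^4),\qquad \overline u\equiv\omega^{-1}(1+\omega+\omega^4).
\]
A root $t\in\FF_{16}$ of $1+t+t^4$ has order $15$, so $\omega\mapsto t$ defines a ring homomorphism $\OO\to\FF_{16}$. It sends $\overline u$ to $0$ and $u$ to $t^{-3}(t+t^3)\neq0$. By Proposition \ref{mod2}, no saddle connection is parallel to $u$.

\paragraph{The case $n=9$.}
Here we need two affine automorphisms, which exist for every odd $n$. Write $\alpha=\pi/n$.

\begin{Lem}[\cite{Ve89}]\label{twist}
The vertical direction of $X_n$ is periodic. The maps $R(z)=\omega z$ and $T(x+iy)=x+i(y-2x\cot\alpha)$ are derivatives of affine automorphisms of $X_n$.
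\end{Lem}

\begin{proof}
The rotation $R$ exchanges $P$ and $-P$ and respects the gluing. The vertical diagonals cut $P$ into trapezoids with vertices $\omega^{\pm(m-1)},\omega^{\pm(m+1)}$, for $m=2,4,\dots,n-1$, the last one being a triangle. Together with its image under $\iota$, each trapezoid forms a vertical cylinder of circumference $4\sin m\alpha\cos\alpha$ and width $2\sin m\alpha\sin\alpha$. The ratio is always $2\cot\alpha$, so a full twist in every cylinder has derivative $T$.
\end{proof}

For $n=9$ we have $\lambda^3=3\lambda+1$. Put $\kappa=2\cos\frac{\pi}{18}$, so that $\kappa^2=\lambda+2$ and $\kappa\omega^5=i+i\omega$. The center of $P$ is interior to the cylinder $m=4$, which has circumference $\lambda\kappa$ and has the vertex $\omega^5$ on its boundary. Going once around this cylinder, we join the center to the singularity by a segment of vector
\[
\omega^5+i\lambda\kappa=\kappa^{-1}\bigl((\lambda+1)^2\,i+i\omega\bigr).
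\]
This is the direction of \cite[Section 5]{Bou20}. In the basis $(i,i\omega)$ we have $T(a,b)=(a+\lambda b,b)$, and $U=RT^{-1}R^{-1}$ is given by $U(a,b)=(a,b+\lambda a)$. With $\mu=9+14\lambda-10\lambda^2\approx-0.0095$, we compute
\begin{align*}
\bigl((\lambda+1)^2,\,1\bigr)
&\xrightarrow{\,T^{-4}\,}\bigl((\lambda-1)^2,\,1\bigr)
\xrightarrow{\,U^{-1}\,}\bigl((\lambda-1)^2,\,2\lambda^2-4\lambda\bigr)\\
&\xrightarrow{\ \ T\ \ }\bigl(3+4\lambda-3\lambda^2,\,2\lambda^2-4\lambda\bigr)\\
&\xrightarrow{\,U^{-3}\,}\bigl(3+4\lambda-3\lambda^2,\,\mu\bigr)=\mu\,\bigl((\lambda+1)^2,\,1\bigr).
\end{align*}
So an affine automorphism contracts this direction. Iterating it on a saddle connection in this direction would give arbitrarily short saddle connections, which is impossible. This completes the proof of Theorem \ref{all}.

\begin{Rema}\label{descent}
Lemma \ref{twist} also yields Theorem \ref{veech}, by the usual descent. Given a saddle connection, choose a shortest one in its orbit under the two automorphisms. This is possible because there are only finitely many saddle connections of bounded length. After applying a power of $R$, its vector $x+iy$ makes an angle less than $\alpha$ with the vertical, that is, $|x|\cot\alpha<|y|$. If $x\neq0$, one of $T^{\pm1}$ shortens it. So it is vertical. The original direction is then the image of a periodic direction by an affine automorphism, and is periodic too.
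\end{Rema}

\begin{thebibliography}{HMTY08}

\bibitem[AS09]{AS09}
P.~Arnoux and T.~A.~Schmidt.
\newblock Veech surfaces with nonperiodic directions in the trace field.
\newblock {\em J. Mod. Dyn.} 3 (2009), 611--629.

\bibitem[Bor73]{Bor73}
W.~Borho.
\newblock Kettenbr\"uche im Galoisfeld.
\newblock {\em Abh. Math. Sem. Univ. Hamburg} 39 (1973), 76--82.

\bibitem[BR73]{BR73}
W.~Borho and G.~Rosenberger.
\newblock Eine Bemerkung zur Hecke-Gruppe $G(\lambda)$.
\newblock {\em Abh. Math. Sem. Univ. Hamburg} 39 (1973), 83--87.

\bibitem[Bou20]{Bou20}
J.~Boulanger.
\newblock Central points of the double heptagon translation surface are not connection points.
\newblock arXiv:2009.01748, 2020.

\bibitem[Bou25]{Bou25}
J.~Boulanger.
\newblock Connection points on double regular polygons.
\newblock arXiv:2501.14657, 2025.

\bibitem[GP21]{GP21}
R.~Guti\'errez-Romo and A.~Pardo.
\newblock Permutation of periodic points of Veech surfaces in $\mathcal H(2)$.
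\newblock arXiv:2111.13638, 2021.

\bibitem[HMTY08]{HMTY}
E.~Hanson, A.~Merberg, C.~Towse and E.~Yudovina.
\newblock Generalized continued fractions and orbits under the action of Hecke triangle groups.
\newblock {\em Acta Arith.} 134 (2008), no.~4.

\bibitem[HS04]{HS04}
P.~Hubert and T.~A.~Schmidt.
\newblock Infinitely generated Veech groups.
\newblock {\em Duke Math. J.} 123 (2004), 49--69.

\bibitem[McM03]{Mc03}
C.~T.~McMullen.
\newblock Teichm\"uller geodesics of infinite complexity.
\newblock {\em Acta Math.} 191 (2003), 191--223.

\bibitem[McM26]{Mc26}
C.~T.~McMullen.
\newblock Billiards in regular polygons.
\newblock {\em Enseign. Math.} 72 (2026), 409--446.

\bibitem[Vee89]{Ve89}
W.~A.~Veech.
\newblock Teichm\"uller curves in moduli space, Eisenstein series and an application to triangular billiards.
\newblock {\em Invent. Math.} 97 (1989), 553--583.

\end{thebibliography}
\end{document}
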